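\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\inr}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Typical large graphs with slightly too few triangles]{Typical large graphs with edge density below one half and slightly too few triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the graphons of maximal entropy with edge density $e<1/2$ and triangle density $e^3-\delta^3$, for small $\delta>0$. For every such $e$ we prove that no maximizer is bipodal. This answers a question of Neeman, Radin and Sadun and contradicts the conjectured phase diagram. For $e$ near $1/2$ and for $e$ near $0$ we determine the maximizer. It is unique and tripodal, with podes of sizes of order $\delta^{3/2}$, $\delta^{1/2}$ and $1$. For the remaining $e$ we reduce the same conclusion to one inequality and its stability, which we leave open.
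\end{abstract}

\maketitle

\section{Introduction}

This paper is about large simple graphs whose edge density $\varepsilon$ and triangle density $\tau$ are both prescribed. Almost all such graphs resemble a graphon that maximizes entropy under the two constraints. On the curve $\tau=\varepsilon^3$ the maximizer is constant, and the first question is what happens next to this curve.

Just above it, for $\varepsilon\neq1/2$, the maximizer is unique and bipodal \cite{KRRS1}. Neeman, Radin and Sadun \cite{NRS1} proved the same just below it for $\varepsilon>1/2$. For $\varepsilon<1/2$ the maximizer just below the curve was not known at any edge density. The conjectured phase diagram \cite{KRRS2} has it \emph{symmetric bipodal}, with two podes of equal size. This was disproved in \cite{NRS2} for $\varepsilon<(3-\sqrt3)/6$, and the range from there to $1/2$ was posed as an open question.

To state our results, let $H(p)=-p\ln p-(1-p)\ln(1-p)$, and let $s(\varepsilon,\tau)$ be the maximal entropy. For $0<e<1/2$ put
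\[
m=1-2e,\quad L=\ln\frac{1-e}{e},\quad C(e)=\frac Lm,\quad \eta=\frac{\sinh L}{L}-1,\quad N=1+3\eta .
\]

\begin{theorem}\label{thm:all}
Let $0<e<1/2$. For all sufficiently small $\delta>0$, no entropy maximizer at $(\varepsilon,\tau)=(e,e^3-\delta^3)$ is bipodal, and
\[
C(e)(1+\eta)^{1/3}\delta^2\le H(e)-s(e,e^3-\delta^3)\le \big(C(e)(1+3\eta)^{1/3}+o(1)\big)\delta^2 .
\]
\end{theorem}

For comparison, the symmetric bipodal graphon has entropy $H(e)-(C(e)(1+\eta)+o(1))\delta^2$, and $(1+\eta)^3>1+3\eta$.

The next two theorems solve the problem at both ends of the interval $(0,1/2)$. They use the constants
\[
h=\frac em,\quad \gamma=\frac{m^2}{e(1-e)},\quad \kappa=\frac{(1+\eta)\gamma}{3}-2h\eta^2>0,\quad \omega=\frac{\delta}{mN^{1/3}}.
\]

\begin{theorem}\label{thm:tri}
There are constants $0<e_-<e_+<1/2$ and an open set $\mathcal O$ with the following properties. For each $e\in\I=(0,e_-)\cup(e_+,1/2)$, the set $\mathcal O$ contains $(e,e^3-\delta^3)$ for all small $\delta>0$. At each point of $\mathcal O$ the entropy maximizer is unique and tripodal. As $\delta\to0$, its pode sizes $c_1$, $c_2$, $1-c_1-c_2$ and its values $g_{ij}$ satisfy
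\begin{align*}
c_1&=\big(1+O(\delta^{1/2})\big)\,\eta\omega^2/c_2, & c_2&=\eta^{-1}\sqrt{\kappa\omega/2}+O(\delta),\\
g_{11}&=\exp\big(-(2L+o(1))c_2/\omega\big), & g_{12}&=1-e+O(\delta^{1/2}),\\
g_{22}&=e-m\omega/c_2+O(\delta), & g_{13}&=e-mc_2+O(\delta),\\
g_{23}&=e+m\omega+O(\delta^{3/2}), & g_{33}&=e-m\omega c_2+O(\delta^2).
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:ent}
The parameters of the maximizer and the entropy are real analytic on $\mathcal O$. For $e\in\I$,
\[
s(e,e^3-\delta^3)=H(e)-C(e)N^{1/3}\delta^2\Big(1+\frac{2\eta}{N}\sqrt{2\kappa\omega}+O(\delta)\Big).
\]
\end{theorem}

Thus the upper bound of Theorem \ref{thm:all} is sharp on $\I$. The entropy also has a term of order $\delta^{5/2}$, which is absent when $e>1/2$.

The shape of the maximizer can be explained as follows. Relative to its squared size, the cheapest change in an edge probability is the jump from $e$ to $1-e$. When $e>1/2$ this is a decrease, and it can be used inside one small pode. When $e<1/2$ it is an increase. The maximizer then uses it between a tiny hub and a much larger pode, and slightly lowers the edge probability inside that larger pode.

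We expect Theorems \ref{thm:tri} and \ref{thm:ent} to hold for all $0<e<1/2$, but we have not proved this, and we have not computed $e_\pm$. The restriction to $\I$ enters only through Lemma \ref{lem:sharp}.

\section{The edge/triangle system}

\subsection{Notation for asymptotics}

A graphon is a symmetric measurable function $g:[0,1]^2\to[0,1]$. We write
\[
\varepsilon(g)=\iint g,\qquad \tau(g)=\Tr g^3,\qquad S(g)=\iint H(g),
\]
where $g$ is identified with its integral operator. The entropy $s(e,t)$ is the maximum of $S$ subject to $\varepsilon(g)=e$ and $\tau(g)=t$. By \cite{RS1}, which builds on \cite{CV}, this maximum is attained. When the maximizer is unique, all but an exponentially small fraction of the large graphs with these densities are close to it in cut distance. Uniqueness always means uniqueness up to relabeling of vertices.

A graphon is bipodal (tripodal) if $[0,1]$ splits into two (three) sets, the podes, such that $g$ is constant on each product of podes.

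Unless stated otherwise, asymptotic notation refers to $\delta\to0$. It is uniform over maximizers and locally uniform in $e$.

\subsection{Related work}

The symmetric bipodal graphon is optimal for $\varepsilon=1/2$ and $\tau<1/8$ \cite{RS2}, and on an open set around that segment \cite{NRS2}. By Theorem \ref{thm:all}, this phase does not reach the curve $\tau=\varepsilon^3$ from below at any $\varepsilon<1/2$.

The competitors used in \cite{NRS2} for $e<(3-\sqrt3)/6$ are tripodal, with two interchangeable podes. DiCarlo and Sadun \cite{DS} optimized that family numerically, noting that a less symmetric graphon might do better. Theorem \ref{thm:tri} confirms this for $e<e_-$. Our rescaling of the vertex set is close to their construction, which plants a shrunken graphon and then corrects the degrees.

We borrow two further ideas. One is the extremal role of the value $1-e$, which goes back to Kearns and Saul \cite{KS} and is central in \cite{NRS1}. The other is the ``worth'' of a row of a graphon, due to Radin and Sadun \cite{RS3}. We prove the forms that we need. Optimal perturbations that mix localized and delocalized parts also occur in large deviations of extreme eigenvalues \cite{AGH,CDG}.

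\section{Strategy of proof}

In Section \ref{sec:approx} we stretch the vertex set by a factor of order $1/\delta$. The leading behavior of the entropy is then governed by a scale-invariant inequality between a cubic trace and a relative entropy. We prove it, with stability, for $e\in\I$. It follows that a maximizer is $L^2$-close to a hub attached to a much larger set.

The size of the larger set is not determined at leading order. In Section \ref{sec:param} we find it by optimizing over tripodal graphons, where two corrections of order $\delta^{5/2}$ compete. The same computation gives uniqueness in that class.

In Section \ref{sec:exact} we show that almost every row of a maximizer is close to one of three model rows. Strict convexity then forces rows of the same kind to coincide, so the maximizer is exactly tripodal. Section \ref{sec:entropy} collects the entropy estimates and proves Theorem \ref{thm:all}.

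\section{Initial approximation}\label{sec:approx}

\subsection{Notation}

We have $h(1+h)=1/\gamma$ and $\gamma=2\cosh L-2$. Comparing power series in $L$ gives $\eta\le\gamma/6$. Hence $2h\eta^2\le\gamma/18$, and so $\kappa>0$.

A \emph{kernel} is a symmetric measurable function $X$ on the square of a bounded interval, with values in $[-1-h,h]$. We write $X_x=X(x,\cdot)$ for its rows, $d(x)=\int X_x$ for its degree function, and $X_{AV}$ for its restriction to $A\times V$. Norms without subscripts are $L^2$ norms. Powers of kernels are operator powers unless we say otherwise. Define
\[
J(r)=\frac{H(e)-H(e-mr)-Lmr}{Lm},\qquad R(r)=J(r)-r^2,
\]
\[
\J(X)=\iint J(X),\qquad \T(X)=\Tr X^3-3h\|d\|^2 .
\]

Put $M=1/\omega$, and associate to a graphon $g$ the kernel $X$ on $[0,M]^2$ given by $g(x/M,x'/M)=e-mX(x,x')$. Expanding $\Tr g^3$ shows that the constraints $(\varepsilon,\tau)=(e,e^3-\delta^3)$ become
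\begin{equation}\label{eq:constraints}
\iint X=0,\qquad \T(X)=N .
\end{equation}
Under these constraints,
\begin{equation}\label{eq:cost}
H(e)-S(g)=C(e)N^{-2/3}\delta^2\,\J(X).
\end{equation}
We call $X$ \emph{optimal} if it minimizes $\J$ subject to \eqref{eq:constraints}.

For disjoint sets $A$ and $B$ with $|B|=b$, define
\[
W_z=\frac zb\,1_B\otimes1_B-1_A\otimes1_B-1_B\otimes1_A .
\]
The goal of this section is the following.

\begin{proposition}\label{prop:approx}
Let $e\in\I$ and let $X$ be optimal. Then $\J(X)\to N$ and $\|d\|\to0$. There are disjoint sets $A$ and $B$ such that
\begin{equation}\label{eq:sizes}
b=|B|\to\infty,\qquad b/M\to0,\qquad |A|\,b\to\eta,
\end{equation}
and $\|X-W_1\|\to0$.
\end{proposition}

\subsection{Entropy cost}

Direct computation gives $J(0)=J'(0)=0$, $J(-1)=1$, $J'(-1)=-2$ and
\begin{equation}\label{eq:Jpp}
J''(r)=\frac{2(1+\eta)}{1-\gamma r(1+r)} .
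\end{equation}

\begin{lemma}\label{lem:J}
For $-1-h\le r\le h$,
\[
J(r)\ge(1+\eta)\Big(r^2+\frac\gamma3r^3+\frac\gamma6r^4\Big),\qquad R(r)\ge\frac{4m^3}{3L}\,r^2(1+r)^2 .
\]
\end{lemma}

\begin{proof}
For the first bound, apply $1/(1-a)\ge1+a$ in \eqref{eq:Jpp} and integrate twice.

For the second, write $\ln2-H(p)=\Xi((1-2p)^2)$, where $\Xi(v)=\sum_{n\ge1}v^n/(2n(2n-1))$. Then $\Xi''\ge1/6$ and $\Xi'(m^2)=L/(4m)$. With $v=4m^2r(1+r)$,
\[
Lm\,R(r)=\Xi(m^2+v)-\Xi(m^2)-\Xi'(m^2)v\ge v^2/12 .\qedhere
\]
\end{proof}

In particular $\|X\|^2\le\J(X)$, and $R$ is at least a positive multiple of the squared distance to $\{0,-1\}$.

Let $\Pi$ be the projection of $L^2[0,M]$ onto the functions of mean zero, and put $\widetilde W_z=\Pi W_z\Pi$.

\begin{lemma}\label{lem:model}
Let $0<e<1/2$ and assume \eqref{eq:sizes}. Uniformly for $0\le z\le2$, $\widetilde W_z$ is a kernel with zero degree function, $\widetilde W_z-W_z\to0$ in $L^2$ and in $L^\infty$, and
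\[
\J(\widetilde W_z)=(1+\eta)z^2+2\eta+o(1),\qquad \T(\widetilde W_z)=z^3+3\eta z+o(1).
\]
Consequently every optimal kernel has $\J(X)\le N+o(1)$.
\end{lemma}

\begin{proof}
The projection subtracts $b/M$ from $1_B$ and $|A|/M$ from $1_A$, which gives the two convergence statements. On the span of the normalized indicators of $A$ and $B$, the matrix of $W_z$ tends to $\left(\begin{smallmatrix}0&-\sqrt\eta\\-\sqrt\eta&z\end{smallmatrix}\right)$. This gives $\T$.

On $A\times B$ and $B\times A$ we have $J(\widetilde W_z)=1+o(1)$. Elsewhere the values $r$ of $\widetilde W_z$ are $o(1)$, so $J(r)=(1+\eta+o(1))r^2$. This gives $\J$.

Finally take $b=\sqrt M$ and choose $z=1+o(1)$ so that $\T(\widetilde W_z)=N$.
\end{proof}

The matching lower bound is the heart of the paper.

\begin{lemma}\label{lem:sharp}
If $e$ is close enough to $1/2$ or to $0$, then every kernel with $\J(X)=N$ has $\Tr X^3\le N$. Along any sequence of such kernels with $\Tr X^3\to N$, there are a set $A$ with complement $V$, a unit vector $u\in L^2(V)$ and a vector $\psi\in L^2(A)$ such that
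\begin{equation}\label{eq:stab}
|A|+\|X-u\otimes u+\psi\otimes u+u\otimes\psi\|+\iint_{A\times V}R(X)\longrightarrow0 .
\end{equation}
\end{lemma}

This lemma defines $e_\pm$. In its proof we write $T=\Tr X^3$. The constant $K$ is large and absolute, and it is chosen before $e$ is sent to its limit. Both cases rest on the following relation, valid for $z\ge0$:
\begin{equation}\label{eq:cubic}
z^3+\tfrac32z\big(N-(1+\eta)z^2\big)=\tfrac N2z(3-z^2)\le N-(z-1)^2 .
\end{equation}

\subsection{Edge density near one half}

In this subsection asymptotic notation refers to $L\to0$. Then $\gamma\sim L^2$, both $\eta$ and $4m^3/(3L)$ are asymptotic to $L^2/6$, and $|X|\le2/L$. We may assume $T\ge N-\eta^2/2\ge1$.

\smallskip\noindent\textbf{Step 1: separating the large rows.}
Let $A=\{x:\|X_x\|^2>K/L\}$, let $V$ be its complement, and put $a=\|X_{AA}\|$ and $y=\|X_{AV}\|$. Then
\[
|A|\le\frac LK(y^2+a^2),\qquad a\le\frac{2|A|}L\le\frac2K(y^2+a^2).
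\]
Since $a^2+2y^2\le N\le2$, it follows that $a\le4y^2/K$. The triangles with at least two vertices in $A$ therefore contribute at most $3ay^2+a^3\le4ay^2\le16y^4/K$ to $T$.

With $\zeta=\|X_{VV}\|$ and $2y^2\le N-\zeta^2$, we get
\[
1\le T\le\Tr X_{VV}^3+3\zeta y^2+16/K\le\tfrac12\zeta(3N-\zeta^2)+16/K .
\]
For large $K$ and small $L$ this forces $\zeta$ close to $1$, then $y$ close to $0$, and then $\Tr X_{VV}^3$ close to $1$.

Let $z\ge\Tr X_{VV}^3/\zeta^2$ be the largest eigenvalue of $X_{VV}$, with unit eigenfunction $u$. Write
\[
X_{VV}=z\,u\otimes u+E,\qquad X_{AV}=-\psi\otimes u+F,\qquad Fu=0 .
\]
We may assume that $|z-1|$ and $\|E\|$ are at most $1/10$. The eigenvalue equation gives $|u|\le2\sqrt{K/L}$. Expanding the trace,
\begin{equation}\label{eq:T1}
T\le z^3+\|E\|^3+3z\|\psi\|^2+3\|E\|\,\|F\|^2+4ay^2 .
\end{equation}

\smallskip\noindent\textbf{Step 2: the cost on $V\times V$.}
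Put $U=z\,u\otimes u$. Both $U$ and $E$ are $O_K(1/L)$ pointwise. Let $0<\beta\le1$. We use $X^4\ge\beta(U^4/8-E^4)$ and $U^2|E|\le\beta U^4/96+24E^2/\beta$, where all powers are pointwise. These give
\[
\frac{X^3}3+\frac{X^4}6\ge\frac{U^3}3+\frac{\beta U^4}{96}-\Big(\frac{24}\beta+O_K(L^{-1})+\beta\,O_K(L^{-2})\Big)E^2 .
\]
Choose $\beta$ small in terms of $K$, and then $L$ small. The last coefficient, multiplied by $(1+\eta)\gamma$, is then at most $1/2$.

Let $\mu_j=\int u^j$. The integral of the $j$th pointwise power of $U$ is $z^j\mu_j^2$, which is nonnegative also for $j=3$. So Lemma \ref{lem:J} gives, for some $c=c(K)>0$,
\[
\iint_{V\times V}J(X)\ge(1+\eta)z^2+\tfrac12\|E\|^2+c\eta(\mu_3^2+\mu_4^2).
\]
The cost of $A\times V$ and $V\times A$ together is $2\|\psi\|^2+2\|F\|^2+2\iint_{A\times V}R(X)$. Since the total cost is $N$, this bounds $\|\psi\|^2$. Substituting in \eqref{eq:T1} and using \eqref{eq:cubic}, we obtain
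\begin{equation}\label{eq:T2}
T\le N-(z-1)^2-\E+4ay^2,
\end{equation}
where
\[
\E=\tfrac12\|E\|^2+c\eta(\mu_3^2+\mu_4^2)+\|F\|^2+\iint_{A\times V}R(X).
\]

\smallskip\noindent\textbf{Step 3: the error term.}
We have $y^2\le(N-z^2)/2\le\frac32\eta+|z-1|$. If $|z-1|\ge\eta$, then $4ay^2\le144(z-1)^2/K$, and \eqref{eq:T2} contradicts $T\ge N-\eta^2/2$. Hence $y^2\le3\eta$. It follows that $|A|=O(L^3)$ and $4ay^2\le24\eta|A|/L\le5L|A|$.

For $x\in A$, let $\xi=-\psi(x)u+F_x$ be the restriction of $X_x$ to $V$, and put
\[
\E_x=\int_VR(\xi)+\|F_x\|^2+\tfrac c3\psi(x)^2(\mu_3^2+\mu_4^2).
\]
Since $\|\psi\|^2\le3\eta$, we have $\int_A\E_x\,dx\le\E$. We claim that $\E_x\ge10L$.

Suppose not, and abbreviate $\psi(x)$ to $\psi$. We have $\|\xi\|^2\ge K/L-4|A|/L^2$, so $\psi^2\ge K/(2L)$. By Lemma \ref{lem:J},
\[
\|\xi+\xi^2\|^2\le70/L\le\psi^2/4 .
\]
As $\inr\xi u=-\psi$, this gives $|\inr{\xi^2}u|\ge|\psi|/2$. On the other hand,
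\[
|\inr{\xi^2}u|\le\psi^2|\mu_3|+2|\psi|\sqrt{\mu_4}\,\|F_x\|+\|u\|_\infty\|F_x\|^2 .
\]
Here $|\psi\mu_3|$, $\mu_4$ and $\|F_x\|$ are all $O_K(\sqrt L)$, and $\|u\|_\infty\le3|\psi|$. The right side is therefore $o(|\psi|)$, a contradiction.

The claim gives $10L|A|\le\E$, so \eqref{eq:T2} becomes
\[
T\le N-(z-1)^2-\E/2 .
\]
Now fix a small $L$. If $T\to N$, then $z\to1$ and $\E\to0$. Hence $|A|\to0$ and $a\to0$, which proves \eqref{eq:stab}.

\subsection{Edge density near zero}

Now let $e\to0$, so that $h\to0$ and $\eta,\gamma\to\infty$. We may assume $T\ge3N/4$. Write $X=Z-Y$, where $Z$ and $Y$ are the pointwise positive and negative parts. Then
\[
T\le\Tr Z^3+3\inr Z{Y^2},\qquad Z\le h,\qquad \|Z\|^2\le\frac N{1+\eta}\le3 .
\]

\smallskip\noindent\textbf{Step 1: light and heavy entries.}
Let $w_1=1/(2K+2)$. By \eqref{eq:Jpp}, $J(-w)/w^2$ is decreasing on $(0,1/2]$. Also $J(-w_1)\to w_1$ as $e\to0$. So for small $e$ we have $R(-w)\ge Kw^2$ on $[0,w_1]$. Split $Y=Y'+Y''$, where $Y'=Y1_{Y\le w_1}$. Then
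\[
\|Y'\|^2\le K^{-1}\iint R(-Y).
\]

Put $\Gamma=\|Z\|_3^3$, which is positive because $T>0$, and put $\beta=w_1^2K^{-3/2}$. Let $A=\{x:\|Y_x\|^2>\beta/\Gamma\}$ and let $V$ be its complement. Then $|A|\le N\Gamma/\beta$.

Let $z\ge0$ be the largest eigenvalue of $Z_{VV}$, and put $\zeta^2=\|Z\|^2-z^2$ and $y=\|Y_{AV}\|$. By Lemma \ref{lem:J},
\begin{equation}\label{eq:cost2}
N\ge(1+\eta)z^2+2y^2+\E,
\end{equation}
where
\[
\E=(1+\eta)\zeta^2+\tfrac13(1+\eta)\gamma\Gamma+\|Y_{VV}\|^2+\|Y_{AA}\|^2+\iint R(-Y).
\]

\smallskip\noindent\textbf{Step 2: counting triangles.}
First, $\Tr Z^3\le\|Z\|^3\le z^3+3\zeta^2=z^3+o(1)\E$.

Next let $Z'=Z-Z_{VV}$. It has norm at most $\zeta$ and vanishes on $V\times V$. Since $Y^2-Y''^2=Y'Y+Y''Y'$,
\[
\inr{Z'}{Y^2}\le2\zeta\|Y\|\,\|Y'\|+2h(1+h)|A|\iint Y''\le\sqrt{3/K}\,\E+\frac{4hN^2\Gamma}{\beta w_1}.
\]
Here we used $\|Y\|^2\le N\le3(1+\eta)$ and $Y''\le Y^2/w_1$ pointwise. The last term is $o(1)\E$, because $N\le1+\gamma/2$ and $h\to0$.

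For $x\in V$, let $\xi=\xi'+\xi''$ be the restriction to $V$ of $Y_x=Y'_x+Y''_x$. By H\"older's inequality and $\|\xi\|^2\le\beta/\Gamma$,
\[
\inr{\xi''}{Z\xi''}\le\Gamma^{1/3}\|\xi''\|_{3/2}^2\le\Gamma^{1/3}w_1^{-2/3}\|\xi\|^{8/3}\le K^{-1/2}\|\xi\|^2 .
\]
The rest of $\inr\xi{Z\xi}$ is at most $2\sqrt3\,\|\xi'\|\,\|\xi\|$. Integrating,
\[
\int_V\inr{Y_x}{Z_{VV}Y_x}\,dx\le(1+\sqrt3)K^{-1/2}\E .
\]

The remaining part of $\inr Z{Y^2}$ is $T_A=\int_A\inr{Y_x}{Z_{VV}Y_x}\,dx$, and $T_A\le zy^2$.

\smallskip\noindent\textbf{Step 3: conclusion.}
For small $e$, these bounds together with \eqref{eq:cost2} and \eqref{eq:cubic} give
\[
T\le\tfrac N2z(3-z^2)-3(zy^2-T_A)-\big(\tfrac32z-20K^{-1/2}\big)\E .
\]
Since $\E\le N$ and $K$ is large, $z\le1/3$ would give $T<3N/4$. So $z>1/3$, and
\[
T\le N-(z-1)^2-3(zy^2-T_A)-\E/4 .
\]

Now fix a small $e$ and let $T\to N$. Then $z\to1$, $\E\to0$ and $zy^2-T_A\to0$. In particular $|A|\to0$ and $\|Z-u\otimes u\|\to0$, where $u$ is the top unit eigenfunction of $Z_{VV}$. Write $Y_{AV}=\psi\otimes u+F$ with $Fu=0$. Then $zy^2-T_A\ge(z-\zeta)\|F\|^2$, so $\|F\|\to0$. Finally $R(r)=O(r^2)$, so $\iint_{A\times V}R(Z)\to0$. This proves \eqref{eq:stab} and completes the proof of Lemma \ref{lem:sharp}. \qed

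\subsection{Rounding}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
We have $\Tr X^3=N+3h\|d\|^2$ and $\J(X)\le N+o(1)$. Stretching the interval by $\lambda=(N/\J(X))^{1/2}$ makes $\J$ equal to $N$ and multiplies the trace by $\lambda^3$. By Lemma \ref{lem:sharp}, $\lambda^3\Tr X^3\le N$. Hence $\lambda\to1$, $\|d\|\to0$, and \eqref{eq:stab} holds. Taking the trace of the cube gives $\|\psi\|^2\to\eta$.

By \eqref{eq:stab} and Lemma \ref{lem:J}, the distance from $\psi\otimes u$ to $\{0,1\}$ tends to $0$ in $L^2$. The squared distance from $r\ne0$ to $\{0,1\}$ is $r^2\min(1,|1-1/r|^2)$. Therefore $\psi(x)u(x')\to1$ in probability, where $x$ and $x'$ are independent with densities $\psi^2/\|\psi\|^2$ and $u^2$.

By Fubini's theorem there is a value $k$ of $\psi$ such that $ku\to1$ in probability. Then also $\psi/k\to1$ in probability. Changing the signs of both $u$ and $\psi$ if necessary, we may take $k>0$. So there are sets $B\subset V$ and $A'\subset A$ with
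\[
\|u-1_B/k\|\to0,\qquad \|\psi-k1_{A'}\|\to0 .
\]
It follows that $b=|B|\sim k^2$ and $|A'|b\to\eta$. Since $|A'|\to0$, we get $b\to\infty$. Renaming $A'$ as $A$, we have $\|X-W_1\|\to0$.

Finally, $|A|b^2\le\|W_11\|^2\le(\|d\|+o(\sqrt M))^2=o(M)$, so $b=o(M)$.
\end{proof}

\section{Estimating the tripodal parameters}\label{sec:param}

\subsection{Coordinates}

Consider a tripodal kernel on $[0,M]^2$ with $\iint X=0$. Call its podes $I_1,I_2,I_3$, its values $X_{ij}$ and its degrees $d_i$. Define coordinates by
\begin{gather*}
|I_1|=\sigma\nu,\qquad |I_2|=1/\nu,\qquad t=\omega/\nu,\\
X_{11}=r,\quad X_{12}=w,\quad X_{22}=\nu z,\quad d_1=p/\sqrt\nu,\quad d_2=q\sqrt\nu .
\end{gather*}
For optimal kernels, Section \ref{sec:exact} will show that
\begin{equation}\label{eq:near}
\nu\to0,\qquad t\to0,\qquad (\sigma,w,z,p,q)\to(\eta,-1,1,0,0).
\end{equation}

\begin{proposition}\label{prop:param}
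Let $0<e<1/2$. Suppose that the optimal kernels are tripodal and satisfy \eqref{eq:near}. Then for small $\delta$ the optimal kernel is unique. It depends analytically on $(e,\delta)$, its parameters are those in Theorem \ref{thm:tri}, and
\begin{equation}\label{eq:value}
\J(X)=N+2\eta\sqrt{2\kappa\omega}+O(\omega).
\end{equation}
\end{proposition}

Put $k=\nu r$, $j=\nu^2J(r)$ and $\chi=|I_3|/M=1-t-\sigma\nu^2t$. Solving the degree equations and $\iint X=0$ gives $X_{13}=tu_1$, $X_{23}=\nu tu_2$ and $X_{33}=\nu t^2u_3$, where
\begin{gather*}
\chi u_1=p\sqrt\nu-\sigma\nu k-w,\qquad \chi u_2=q\sqrt\nu-\sigma\nu w-z,\\
\chi u_3=-\sqrt\nu\,(\sigma\nu p+q)/\chi-\sigma\nu u_1-u_2 .
\end{gather*}
Let $\phi(r)=J(r)/r^2=(1+\eta)(1+\gamma r/3+\cdots)$. Then
\begin{align*}
\J={}&\sigma^2j+2\sigma J(w)+z^2\phi(\nu z)+2\chi t\big[\sigma u_1^2\phi(tu_1)+u_2^2\phi(\nu tu_2)\big]\\
&+\chi^2t^2u_3^2\phi(\nu t^2u_3),\\
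\T={}&\Tr\begin{pmatrix}\sigma k&\sqrt\sigma\,w&\sqrt{\sigma\chi t}\,u_1\\ \sqrt\sigma\,w&z&\sqrt{\chi t}\,u_2\\ \sqrt{\sigma\chi t}\,u_1&\sqrt{\chi t}\,u_2&\chi tu_3\end{pmatrix}^{\!3}\\
&-3h\big[\sigma p^2+q^2+t(\sigma\nu p+q)^2/\chi\big].
\end{align*}
Only integer powers of $t$ survive in the trace. So $\J$ and $\T$ are analytic functions of $(\sigma,w,z,p,q)$ and of the small parameters $(\sqrt\nu,t,k,j)$. For the moment we treat these four as independent.

\subsection{Optimizing at a fixed scale}

When the small parameters vanish, the constraint $\T=N$ reads $z^3+3\sigma w^2z=N+3h(\sigma p^2+q^2)$. On the constraint surface,
\[
\J=(1+\eta)z^2+\frac{2\phi(w)}{3z}\big(N-z^3+3h(\sigma p^2+q^2)\big).
\]
We have $\phi(-1)=1$, $\phi'(-1)=0$ and $\phi''(-1)=2\eta$. Thus $(w,z,p,q)=(-1,1,0,0)$, where $\sigma=\eta$, is a critical point with value $N$. Its Hessian is $\operatorname{diag}(4\eta^2,2N,4h\eta,4h)$, and its Lagrange multiplier is $2/3$.

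By the implicit function theorem, for small parameter values there is a unique constrained minimizer in a fixed neighborhood of this point. It depends analytically on the parameters and on $e$. Both $\J$ and $\T$ are unchanged when $\sqrt\nu$, $p$ and $q$ all change sign. So the minimum value $\V$ is analytic in $(\nu,t,k,j)$, as are the minimizing $\sigma$, $w$ and $z$, while $p,q=O(\sqrt\nu)$.

The first derivatives of $\V$ are those of $\J-\frac23\T$ at the base point, where $u_1=1$ and $u_2=-1$. For example, $\partial_t\V=2(1+\eta)^2-2(1+2\eta)=2\eta^2$. Altogether,
\begin{equation}\label{eq:V}
\V=N+\tfrac13(1+\eta)\gamma\,\nu+2\eta^2t-2\eta^2k+\eta^2j+\text{higher-order terms}.
\end{equation}

\subsection{The scale, and uniqueness}

An optimal kernel gives a local minimum of
\[
G(\nu,r)=\V\big(\nu,\ \omega/\nu,\ \nu r,\ \nu^2J(r)\big).
\]
Since $J'$ is infinite at the ends of its domain, $r$ is an interior point. By \eqref{eq:V}, the equation $\partial_rG=0$ gives
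\[
\nu J'(r)=2+O(\nu+t).
\]
Now $J'(r)=H'(g_{11})/L-1$ and $g_{11}=m(h-r)$. So $g_{11}=\exp(-(2L+o(1))/\nu)$, and $r=h+O(\nu)$. The equation $\nu\,\partial_\nu G=0$ then reads
\[
\kappa\nu-2\eta^2t=O\big((\nu+t)^2\big).
\]
Since $\kappa>0$ and $\nu t=\omega$, this gives $\nu=\nu_0+O(\omega)$, where $\nu_0=\eta\sqrt{2\omega/\kappa}$.

Substituting in \eqref{eq:V} proves \eqref{eq:value}. The formulas in Theorem \ref{thm:tri} follow from $c_1=\sigma\nu\omega$, $c_2=t$ and $g_{ij}=e-mX_{ij}$, because $\sigma,w,z,u_1,u_2,u_3$ are within $O(\sqrt\omega)$ of $\eta,-1,1,1,-1,1$.

For uniqueness, use the coordinates $\ell=\ln\nu$ and $r$. Every optimal kernel lies in the rectangle
\[
\nu_0/2<\nu<2\nu_0,\qquad 1<\nu_0J'(r)<4 .
\]
There $J''(r)\ge\exp(c/\sqrt\omega)$ for some $c>0$, and
\[
G_{\ell\ell}=\kappa\nu+2\eta^2t+O(\omega),\quad G_{\ell r}=O(\sqrt\omega),\quad G_{rr}=(\eta^2+o(1))\nu^2J''(r).
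\]
The Hessian is positive definite throughout the rectangle, so $G$ has only one critical point there. By the implicit function theorem, this point depends analytically on $(e,\delta)$. This proves Proposition \ref{prop:param}. \qed

\section{Completing the proof of tripodality}\label{sec:exact}

Let $X$ be optimal, and let $A$, $B$ and $b$ be as in Proposition \ref{prop:approx}. We use no other information about $e$.

\subsection{Lagrange multipliers}

Let $Q(x,x')=\inr{X_x}{X_{x'}}-h\,d(x)-h\,d(x')$, so that $3Q$ is the gradient of $\T$. Proposition \ref{prop:approx} and Lemma \ref{lem:model} give
\begin{equation}\label{eq:Q}
\inr QX=N+o(1),\qquad \inr Q{\widetilde W_z}=(1+\eta)z+2\eta+o(1).
\end{equation}

\begin{lemma}\label{lem:EL}
There are constants $\alpha$ and $\theta=1+o(1)$ such that, almost everywhere,
\begin{equation}\label{eq:EL}
\tfrac12J'(X)=\theta Q+\alpha .
\end{equation}
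Moreover $\Phi(X_x)$ is almost everywhere constant, where
\[
\Phi(\xi)=\int J(\xi)-\theta\inr\xi{X\xi}+\theta h\Big(\int\xi\Big)^2+2\theta h\inr d\xi-2\alpha\int\xi .
\]
\end{lemma}

\begin{proof}
Suppose that $X\in\{-1-h,h\}$ on a set of positive measure. Consider $X+\lambda(\widetilde W_2-X)$ for small $\lambda>0$. By \eqref{eq:Q}, it has $\T>N$. Its cost is smaller than that of $X$, because it gains a multiple of $\lambda\ln(1/\lambda)$ on that set and loses $O(\lambda)$ elsewhere. Multiplying it by a constant less than $1$ restores \eqref{eq:constraints} without increasing $\J$. This contradicts optimality.

By \eqref{eq:Q}, $Q$ is not constant, since $\widetilde W_2$ has integral zero. So there are two bounded symmetric perturbations $U_1,U_2$, supported where $X$ is bounded away from $-1-h$ and $h$, on which the derivative of the two constraints is invertible. Apply Lagrange's theorem to $U_1$, $U_2$ and an arbitrary third perturbation of the same kind. This gives \eqref{eq:EL}. Since $Q$ is bounded for fixed $\delta$, $X$ is in fact bounded away from both endpoints.

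Convexity of $J$ and \eqref{eq:EL} give $\J(\widetilde W_z)-\J(X)\ge2\theta\inr Q{\widetilde W_z-X}$. In other words, for $0\le z\le2$,
\[
z^2-1\ge2\theta(z-1)-o(1+|\theta|).
\]
Taking $z$ on either side of $1$ shows that $\theta\to1$.

Suppose that $\Phi(X_x)$ is not almost everywhere constant. Then there are a row $\xi$ and a constant $c>0$ such that $\Phi(X_x)\ge\Phi(\xi)+c$ on a set of positive measure. On a subset $D$ of measure $\lambda$, replace the rows and columns of $X$ by $\xi$, and put $0$ on $D\times D$. The Lagrangian $\J-\frac23\theta\T-2\alpha\iint X$ changes by
\[
2\int_D\big(\Phi(\xi)-\Phi(X_x)\big)dx+O(\lambda^2)\le-2c\lambda+O(\lambda^2).
\]
We restore the constraints by adding $O(\lambda)$ multiples of $U_1$ and $U_2$. By \eqref{eq:EL}, this changes the Lagrangian by only $O(\lambda^2)$. For small $\lambda$ we have decreased $\J$, a contradiction.
\end{proof}

We discard a null set of vertices, so that both conclusions hold for every remaining row. By \eqref{eq:EL}, each such row is a critical point of $\Phi$.

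\subsection{Three types of rows}

\begin{lemma}\label{lem:types}
Uniformly in $x$, the row $\xi=X_x$ is of one of the following types:
\begin{enumerate}
\item $\|\xi+1_B\|^2=o(b)$;
\item $\|\xi+1_A-1_B/b\|^2=o(1/b)$;
\item $\|\xi\|^2=o(1/b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By averaging, there is a row $\xi_0$ with $\|\xi_0\|^2=O(1/M)=o(1/b)$. Expand the identity $\Phi(\xi)=\Phi(\xi_0)$ around the critical point $\xi_0$, and drop the nonnegative term $\theta h(\int(\xi-\xi_0))^2$. This gives
\[
\int\big[J(\xi)-J(\xi_0)-J'(\xi_0)(\xi-\xi_0)\big]\le\theta\inr{\xi-\xi_0}{X(\xi-\xi_0)} .
\]
The integrand is at least $J(\xi)-O(|\xi||\xi_0|+\xi_0^2)$. Where $|\xi_0|\le h/2$, this follows from $J'(\xi_0)=O(|\xi_0|)$. Elsewhere it holds because the integrand is nonnegative and $J$ is bounded. Hence
\[
\int J(\xi)\le\inr\xi{W_1\xi}+o\big(\|\xi\|^2+1/b\big).
\]

Let $\xi_A$ and $\xi_B$ be the means of $\xi$ on $A$ and $B$, and put $\xi^\perp=\xi-\xi_A1_A-\xi_B1_B$. Since $J''$ is bounded below, there is $c>0$ such that
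\[
\int J(\xi)\ge|A|J(\xi_A)+bJ(\xi_B)+2c\|\xi^\perp\|^2 .
\]
Also $\inr\xi{W_1\xi}=b\xi_B^2-2|A|b\,\xi_A\xi_B$. Multiplying by $b$ and using $|A|b\to\eta$, we get
\begin{equation}\label{eq:rows}
\eta J(\xi_A)+b^2R(\xi_B)+2\eta b\,\xi_A\xi_B+cb\|\xi^\perp\|^2\le o\big(b^2\xi_B^2+1\big).
\end{equation}

Dividing by $b^2$ shows that $R(\xi_B)=o(1)$ and $\|\xi^\perp\|^2=o(b)$. So $\xi_B$ is either $-1+o(1)$ or $o(1)$. In the first case $\xi$ has type 1. In the second, $R(\xi_B)=(\eta+o(1))\xi_B^2$, and \eqref{eq:rows} becomes
\[
\eta R(\xi_A)+\eta(b\xi_B+\xi_A)^2+cb\|\xi^\perp\|^2\le o\big(b^2\xi_B^2+1\big).
\]
Thus $b\xi_B$ is bounded, and each term on the left is $o(1)$. So $\xi_A$ is $-1+o(1)$ or $o(1)$, which gives type 2 or type 3.
\end{proof}

Let $I_i$ be the set of vertices of type $i$. The three model rows are the rows of $W_1$ on $A$, on $B$, and elsewhere. A vertex whose type disagrees with its location contributes at least a constant times $1/b$ to $\|X-W_1\|^2$. If it lies in $A$ or in $I_1$, it contributes at least a constant times $b$. Therefore
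\begin{equation}\label{eq:podes}
|I_1\triangle A|=o(1/b),\qquad |I_2\triangle B|=o(b).
\end{equation}

\subsection{Rows of the same type are equal}

By Lemma \ref{lem:types}, $\inr{X_x}{X_{x'}}$ equals $(1+o(1))b$ on $I_1\times I_1$. It equals $-1+o(1)$ on $I_1\times I_2$ and $I_2\times I_1$, and $o(1)$ everywhere else. With $\varphi=\alpha/2-\theta hd$, equation \eqref{eq:EL} reads
\[
\tfrac12J'(X(x,x'))=\theta\inr{X_x}{X_{x'}}+\varphi(x)+\varphi(x').
\]

Fix $x$. We have $\|X_x\|^2=O(b)=o(M)$ and $|I_3|=M-o(M)$. So $\varphi(x)+\varphi(x')=o(1)$ for all $x'$ outside a set of measure $o(M)$. Comparing two choices of $x$ shows that $\varphi$ has oscillation $o(1)$, and hence $\varphi=o(1)$ uniformly. It follows that
\[
X>0\text{ on }I_1\times I_1,\qquad X=-1+o(1)\text{ on }I_1\times I_2,
\]
and that $X=o(1)$ on the other blocks, up to symmetry. By \eqref{eq:Jpp}, $J''/2\ge1+\eta-o(1)$ on the convex hull of the values taken on any one block.

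Let $\xi$ and $\xi'$ be two rows of the same type, and put $v=\xi-\xi'$. Subtract their equations \eqref{eq:EL} and pair the result with $v$:
\[
(1+\eta-o(1))\|v\|^2\le\tfrac12\inr{J'(\xi)-J'(\xi')}v=\theta\inr v{Xv}-\theta h\Big(\int v\Big)^2 .
\]
The largest eigenvalue of $X$ tends to the same limit as that of $W_1$, namely $(1+\sqrt{1+4\eta})/2$. This is strictly less than $1+\eta$, so $v=0$.

Thus $X$ is tripodal, with podes $I_1,I_2,I_3$. Lemma \ref{lem:types}, \eqref{eq:sizes}, \eqref{eq:podes} and $\|d\|\to0$ give \eqref{eq:near}, so Proposition \ref{prop:param} applies. All estimates are locally uniform in $e\in\I$, so they hold on an open set $\mathcal O$ of the required form. This proves Theorem \ref{thm:tri}. \qed

\section{Entropy estimates}\label{sec:entropy}

Theorem \ref{thm:ent} follows from Proposition \ref{prop:param} and \eqref{eq:cost}. It remains to prove Theorem \ref{thm:all}, so let $0<e<1/2$ be arbitrary.

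\subsection{The two bounds}

The upper bound follows from Lemma \ref{lem:model} and \eqref{eq:cost}.

For the lower bound, Lemma \ref{lem:J} gives $r^2\le J(r)$ for all $r$, and $r^2\le J(r)/(1+\eta)$ for $r\ge0$. If a product of three values of $X$ is positive, then at least one factor is positive. Therefore
\[
N\le\Tr X^3\le(1+\eta)^{-1/2}\Tr\big(\sqrt{J(X)}\big)^3\le(1+\eta)^{-1/2}\J(X)^{3/2},
\]
where the square root is taken pointwise. Now apply \eqref{eq:cost}.

\subsection{Bipodal graphons are not optimal}

Suppose that an optimal $X$ is bipodal, along some sequence $\delta\to0$. Since $\|X\|^2\le N+o(1)$, the constraint $\T=N$ gives $\|d\|=O(1)$. We can write
\[
X(x,x')=\lambda u(x)u(x')+\frac{d(x)+d(x')}M,
\]
where $u$ is the unit vector of mean zero that is constant on each pode. The second term has norm $O(M^{-1/2})$, so $N^{1/3}-o(1)\le\lambda=O(1)$.

Let the first pode be the smaller one, with measure $c\le M/2$. The values of $u$ and $d$ on the two podes satisfy
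\[
u_1^2=\frac{1-c/M}c,\quad |u_1u_2|=\frac1M,\quad u_2^2\le\frac1M,\quad d_1,d_2=O(c^{-1/2}).
\]
Hence $cX_{11}=\lambda(1-c/M)+o(1)\ge1/3$. This shows that $X_{11}>0$ and, since $X_{11}\le h$, that $c\ge1/(3h)$. It follows that $X_{12}$ and $X_{22}$ are $O(1/M)$.

So $J(r)\ge(1+\eta-o(1))r^2$ at each of the three values of $X$, and
\[
\J(X)\ge(1+\eta-o(1))\|X\|^2\ge(1+\eta-o(1))N^{2/3}.
\]
Since $(1+\eta)^3>N$, this contradicts $\J(X)\le N+o(1)$. The proof of Theorem \ref{thm:all} is complete. \qed

\end{document}
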